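\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\begin{document}

\title[A Short Proof of Avikainen's Estimates]{A Short Proof of Avikainen's Estimates for Functionals of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avikainen's upper bounds for $\E|g(X)-g(\hat X)|^p$, where $X$ has a bounded density and $g$ has finite variation or finite weighted variation. The error is compared with the difference of two translates of one monotone function. For bounded variation this removes both the preliminary estimate for indicators and the representation of $g$ by a measure. The weighted case then follows from H\"older's inequality. The constants $3^{p+1}$ and $3\cdot 2^p$ of the original theorems are replaced by $3$.
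\end{abstract}

\maketitle

\section{Introduction}

Let $X_T$ be the terminal value of a scalar diffusion
$$dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt,\qquad X_0=x_0,$$
and let $X_T^\pi$ be computed by a numerical scheme on a partition $\pi$ of $[0,T]$. Bounds of the form $\norm{X_T-X_T^\pi}{q}\le C_q|\pi|^\gamma$ are classical, but on their own they do not control $g(X_T)-g(X_T^\pi)$ when $g$ has jumps.

R.~Avikainen \cite{A1} (see also \cite{A2}) showed that a bounded density closes this gap. For random variables $X$ and $\hat X$, where $X$ has a bounded density $f_X$, put
\begin{equation}\label{kappa}
\kappa=\big(\sup f_X\cdot\norm{X-\hat X}{q}\big)^{\frac{q}{q+1}}.
\end{equation}
For $1\le p,q<\infty$, Theorem 4.3 of \cite{A1} states that
$$\E|g(X)-g(\hat X)|^p\le 3^{p+1}\,V(g)^p\,\kappa$$
if $g$ has finite total variation $V(g)$. Theorem 5.7 of \cite{A1} extends this to a class $\G_{p,\varphi}$ of possibly unbounded functions, in the form
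$$\E|g(X)-g(\hat X)|^p\le 3\cdot 2^p\,V_{p,\varphi}(g)^p\,\kappa^{1-\theta},$$
where the weight $\varphi$ dominates the $\theta$-th power of the tails of $X$ and $\hat X$. Together they give the rate $\gamma-\varepsilon$ for $\E|g(X_T)-g(X_T^\pi)|^p$.

The earlier proofs known to us have two stages. The first treats the indicator of a half-line. This is done by rearrangement in \cite{A1} and by D.~Taguchi in \cite{T}, and much more briefly by M.B.~Giles and Y.~Xia \cite[Proposition 5.3]{GX}, who split according to the size of $|X-\hat X|$. The second stage represents $g$ by a signed measure and integrates the first estimate over all levels. That measure does not record the values of $g$ at its discontinuities. These are handled by a further decomposition in \cite{A1,T}, and are restricted by a one-sided continuity condition in the recent argument of L.~Guo \cite[Section 4]{G}. For $\G_{p,\varphi}$, the proof in \cite{A1} also needs a weighted indicator estimate, which is integrated by Minkowski's inequality over the two half-lines and the jump part in turn. A different method, based on maximal functions, is due to Taguchi, A.~Tanaka and T.~Yuasa \cite{TTY}. It works in $\R^d$, but it assumes a density for $\hat X$ as well.

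This paper replaces the two stages by one. If $|X-\hat X|<\delta$, then $|g(X)-g(\hat X)|$ is at most $h(X+\delta)-h(X-\delta)$, where $h$ is the variation function of $g$, and the Lebesgue integral of this difference telescopes. No property of $BV$ beyond its definition is needed, and discontinuities require no attention. A second choice of $h$, combined with H\"older's inequality, gives the theorem for $\G_{p,\varphi}$ without any estimate for indicators.

The ingredients are not new. The splitting is that of \cite{GX}, and a similar one was used by Giles, D.J.~Higham and X.~Mao \cite{GHM}. For a single indicator our argument reduces to that of \cite{GX}. The telescoping integral is the classical bound for the averaged modulus of continuity of a function of bounded variation, see \cite{SP}. The closed random interval of Section \ref{SecExt} appears in \cite{G}, and the idea of giving up a power $\theta$ of the error in exchange for tail decay comes from \cite{A1}. Our contribution is the shorter route through these ingredients.

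Section \ref{SecAss} fixes the notation. The two estimates above are proved, with the constant $3$, as Theorem \ref{ThmBV} in Section \ref{SecBV} and Theorem \ref{ThmExt} in Section \ref{SecExt}. These two proofs are the whole argument. For completeness, Section \ref{SecInd} recovers the local indicator estimate of \cite[Theorem 3.4]{A1} with its sharpness and converse, and Section \ref{SecSDE} derives the rates for SDEs. The lower bound for the Euler scheme in \cite{A1} is a separate result, which we do not treat.

\section{Assumptions}
\label{SecAss}

Throughout, $X$ and $\hat X$ are real random variables on one probability space, and $X$ has a density $f_X$ with
$$L:=\sup f_X<\infty.$$
Nothing is assumed about the law of $\hat X$. We fix $1\le p<\infty$ and $0<q<\infty$, write $\norm{Y}{q}=(\E|Y|^q)^{1/q}$, and define $\kappa$ by \eqref{kappa}. Our upper bounds are trivial if $\norm{X-\hat X}{q}$ is zero or infinite, so we assume that $0<\kappa<\infty$. We set $\delta:=\kappa/L$, so that
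\begin{equation}\label{balance}
L\delta=\kappa=\delta^{-q}\,\E|X-\hat X|^q.
\end{equation}
The word increasing is used in the weak sense.

\section{Functions of Bounded Variation}
\label{SecBV}

\begin{defn}
For $g:\R\to\R$ put
$$T_g(x):=\sup\Big\{\sum_{j=1}^N|g(x_j)-g(x_{j-1})|:\ N\ge1,\ x_0<\dots<x_N=x\Big\}.$$
We write $g\in BV$ if $V(g):=\sup_xT_g(x)$ is finite.
\end{defn}

Appending a point $y>x$ to a partition that ends at $x$ shows, for $g\in BV$, that
\begin{equation}\label{majorant}
|g(y)-g(x)|\le T_g(y)-T_g(x).
\end{equation}

\begin{thm}\label{ThmBV}
Every $g\in BV$ satisfies
$$\E|g(X)-g(\hat X)|^p\le 3\,V(g)^p\,\kappa.$$
\end{thm}

\begin{proof}
For an increasing function $h:\R\to[0,1]$ let
$$Z_h:=h(X+\delta)-h(X-\delta)+\chi_{\{|X-\hat X|\ge\delta\}}.$$
The function $h(x+\delta)-h(x-\delta)$ is non-negative, and for every $n>0$
$$\int_{-n}^n\big[h(x+\delta)-h(x-\delta)\big]\,dx
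=\int_{n-\delta}^{n+\delta}h(x)\,dx-\int_{-n-\delta}^{-n+\delta}h(x)\,dx\le2\delta.$$
Hence $f_X\le L$, Markov's inequality and \eqref{balance} give
\begin{equation}\label{key}
\E Z_h\le 2L\delta+\delta^{-q}\,\E|X-\hat X|^q=3\kappa.
\end{equation}

If $V(g)=0$, then $g$ is constant. Otherwise scale $g$ so that $V(g)=1$, and take $h=T_g$. By \eqref{majorant}, $|g(X)-g(\hat X)|$ is always at most $1$, and it is at most $h(X+\delta)-h(X-\delta)$ when $|X-\hat X|<\delta$. Thus
$$|g(X)-g(\hat X)|^p\le|g(X)-g(\hat X)|\le Z_h,$$
and \eqref{key} completes the proof.
\end{proof}

\section{Extension}
\label{SecExt}

We recall the class introduced in \cite[Definition 5.2]{A1}. There the weight $\varphi$ is also monotone on each half-line and vanishes at infinity, but we need neither property.

\begin{defn}
Let $\varphi:\R\to(0,1]$ be a Borel function. Let $\mu$ be a signed measure such that $|\mu|$ is $\sigma$-finite and $\varphi$ is locally $|\mu|$-integrable. Let $(a_i)$ be distinct real numbers, and let $c,\lambda_i\in\R$. Put
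$$g^\mu(x)=\begin{cases}\int_{(0,x]}\varphi\,d\mu,&x\ge0,\\[2pt] \int_{(x,0]}\varphi\,d\mu,&x<0,\end{cases}
\qquad\quad
\Delta(x)=\sum_i\lambda_i\varphi(a_i)\chi_{\{a_i\}}(x),$$
and define a measure by $\rho(B):=|\mu|(B)+\sum_{a_i\in B}|\lambda_i|$. The function $g=c+g^\mu+\Delta$ belongs to $\G_{p,\varphi}$ if
$$V_{p,\varphi}(g):=\int_\R\varphi^{1+\frac1p}\,d\rho<\infty.$$
\end{defn}

For $x<y$ we have $|g^\mu(y)-g^\mu(x)|\le\int_{(x,y]}\varphi\,d|\mu|$, whatever the signs of $x$ and $y$, and $|\Delta(y)-\Delta(x)|\le|\Delta(x)|+|\Delta(y)|$. Therefore
\begin{equation}\label{increment}
|g(y)-g(x)|\le\int_{[x,y]}\varphi\,d\rho.
\end{equation}
This is the only property of $g$ that we use.

\begin{thm}\label{ThmExt}
Let $0<\theta<1$, and suppose that both $Y=X$ and $Y=\hat X$ satisfy
\begin{equation}\label{tail}
\Prob(Y\ge z)^\theta\le\varphi(z)\ \text{ for }z>0,\qquad
\Prob(Y\le z)^\theta\le\varphi(z)\ \text{ for }z\le0.
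\end{equation}
Then every $g\in\G_{p,\varphi}$ satisfies
$$\E|g(X)-g(\hat X)|^p\le3\,V_{p,\varphi}(g)^p\,\kappa^{1-\theta}.$$
\end{thm}

\begin{proof}
If $V_{p,\varphi}(g)=0$, then $g$ is constant. Otherwise scale $g$ so that $V_{p,\varphi}(g)=1$. Then $dm:=\varphi^{1+1/p}\,d\rho$ is a probability measure. Let $I$ be the closed interval with endpoints $X$ and $\hat X$. By \eqref{increment} we have $|g(X)-g(\hat X)|\le\int_I\varphi^{-1/p}\,dm$. Jensen's inequality for $m$ and H\"older's inequality for $\Prob\otimes m$ give
$$\E|g(X)-g(\hat X)|^p\le\E\int_I\varphi^{-1}\,dm
\le\big(\E\,m(I)\big)^{1-\theta}\Big(\E\int_I\varphi^{-1/\theta}\,dm\Big)^\theta.$$

Let $h(x):=m((-\infty,x])$. If $|X-\hat X|<\delta$, then $I\subset(X-\delta,X+\delta]$, and in any case $m(I)\le1$. So $m(I)\le Z_h$, and $\E\,m(I)\le3\kappa$ by \eqref{key}.

A point $z>0$ lies in $I$ only if $X\ge z$ or $\hat X\ge z$, and a point $z\le0$ only if $X\le z$ or $\hat X\le z$. So Tonelli's theorem and \eqref{tail} yield
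$$\E\int_I\varphi^{-1/\theta}\,dm=\int_\R\Prob(z\in I)\,\varphi(z)^{-1/\theta}\,dm(z)\le2.$$
The claim follows, since $3^{1-\theta}2^\theta\le3$.
\end{proof}

\section{Indicator Functions}
\label{SecInd}

For an indicator, \cite{A1} has a local constant in place of $L$. Rearrangements enter here only because that constant is defined through them.

\begin{defn}
Let $X^*(s):=\inf\{c\in\R:\Prob(X>c)\le s\}$ for $s\in[0,1]$, with $\inf\emptyset=\infty$. For $K\in\R$ put $\alpha:=\Prob(X\ge K)$ and
$$D_X(K):=\Big(\inf_{s\ne\alpha}\frac{|X^*(s)-K|}{|s-\alpha|}\Big)^{-1}.$$
\end{defn}

\begin{thm}\label{ThmInd}
Write $g_K=\chi_{[K,\infty)}$.
\begin{enumerate}
\item[(i)] For every $K\in\R$ we have $0<D_X(K)\le L$ and
$$\E|g_K(X)-g_K(\hat X)|\le3\big(D_X(K)\,\norm{X-\hat X}{q}\big)^{\frac q{q+1}}.$$
\item[(ii)] In general the power of $\norm{X-\hat X}{q}$ in \textup{(i)} cannot be increased, even if the constant may depend on $X$, $K$ and $q$.
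\item[(iii)] Let $Y$ be any real random variable, and suppose that there is $B>0$ such that
$$\E|g_K(Y)-g_K(\hat Y)|\le B\,\norm{Y-\hat Y}{q}^{\frac q{q+1}}$$
for all $K$, all $\hat Y$ and all sufficiently large $q$. Then $Y$ has a density bounded by $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The value $X^*(s)$ is finite for $0<s<1$. Whenever it is finite, the continuity of the distribution function gives $\Prob(X>X^*(s))=s$, and so $|s-\alpha|\le L|X^*(s)-K|$. Hence $0<D_X(K)\le L$.

Under Lebesgue measure on $[0,1]$, the quantile function $X^*$ has the law of $X$. Since $|X^*(s)-K|\le t$ implies $|s-\alpha|\le D_X(K)t$, the function $h=T_{g_K}=g_K$ satisfies
$$\E\big[h(X+t)-h(X-t)\big]\le\Prob(|X-K|\le t)\le2D_X(K)t,\qquad t>0.$$
The density was used in the proof of Theorem \ref{ThmBV} only to bound this expectation. That proof therefore applies with $D_X(K)$ in place of $L$ in the definitions of $\kappa$ and $\delta$.

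(ii) Let $X$ be uniform on $[0,1]$, $K=\frac12$ and $0<t<\frac12$. Take $\hat X=X+t\chi_{[K-t,K)}(X)$. The left-hand side in (i) equals $t$, while $\norm{X-\hat X}{q}=t^{(q+1)/q}$. Now let $t\to0$.

(iii) The choice $\hat Y=Y-t$ with $t>0$ gives $\Prob(K\le Y<K+t)\le Bt^{q/(q+1)}$. Letting $q\to\infty$ shows that $K\mapsto\Prob(Y<K)$ is Lipschitz with constant $B$. It is therefore the integral of a density bounded by $B$.
\end{proof}

\section{Euler and Milstein Schemes}
\label{SecSDE}

Suppose that $X_T$ has a density bounded by $L$ and finite moments of all orders. Suppose also that, for some $\gamma>0$,
\begin{equation}\label{strong}
\norm{X_T-X_T^\pi}{s}\le C_s|\pi|^\gamma\qquad\text{for all }0<s<\infty\text{ and all }\pi.
\end{equation}
Fix finite constants $M_s$, $s\ge1$, which bound $\norm{X_T}{s}$ and $\norm{X_T^\pi}{s}$ for all $\pi$. One choice is $M_s=\norm{X_T}{s}+C_sT^\gamma$. Following \cite[Lemma 6.2]{A1}, for $0<\theta<1$ we put $\varphi_\theta(0):=1$ and
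$$\varphi_\theta(z):=e^{-|z|}\vee\inf_{s\ge1}\Big(1\wedge\frac{M_s}{|z|}\Big)^{\theta s},\qquad z\ne0.$$

\begin{cor}
Let $0<\varepsilon<\gamma$.
\begin{enumerate}
\item[(i)] If $g\in BV$ and $q=\gamma/\varepsilon-1$, then
$$\E|g(X_T)-g(X_T^\pi)|^p\le3\,(LC_q)^{1-\frac\varepsilon\gamma}\,V(g)^p\,|\pi|^{\gamma-\varepsilon}.$$
\item[(ii)] If $q=2\gamma/\varepsilon-1$, $\theta=1/q$ and $g\in\G_{p,\varphi_\theta}$, then
$$\E|g(X_T)-g(X_T^\pi)|^p\le3\,(LC_q)^{1-\frac\varepsilon\gamma}\,V_{p,\varphi_\theta}(g)^p\,|\pi|^{\gamma-\varepsilon}.$$
Moreover, $\G_{p,\varphi_\theta}$ contains every polynomial.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $\frac q{q+1}=1-\frac\varepsilon\gamma$, and Theorem \ref{ThmBV} applies.

In (ii) we have $q>1$ and $\frac{q(1-\theta)}{q+1}=1-\frac\varepsilon\gamma$. The weight $\varphi_\theta$ is Borel, being monotone in $|z|$, and it satisfies \eqref{tail} for $X_T$ and $X_T^\pi$ by Markov's inequality. So Theorem \ref{ThmExt} applies.

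Finally, a polynomial $g$ equals $g(0)+g^\mu$ with $d\mu=\sgn(z)g'(z)\varphi_\theta(z)^{-1}\,dz$. Then
$$V_{p,\varphi_\theta}(g)=\int_\R\varphi_\theta(z)^{1/p}|g'(z)|\,dz,$$
which is finite because $\varphi_\theta(z)=O(|z|^{-N})$ for every $N$.
\end{proof}

\begin{remark}
Let $f\in\{\sigma,b\}$ be Lipschitz in $x$, uniformly in $t$, and let
$$|f(t,x)-f(u,x)|\le C(1+|x|)|t-u|^\beta.$$
Then $X_T$ has moments of all orders. If $\beta=\frac12$, the Euler scheme satisfies \eqref{strong} with $\gamma=\frac12$, see \cite[Chapter 5]{BL}. If $\beta=1$ and $\partial f/\partial x$ is also Lipschitz in $x$, uniformly in $t$, the Milstein scheme satisfies \eqref{strong} with $\gamma=1$, see \cite{M}. When $X_T$ has a bounded density, the corollary thus gives the rates $\frac12-\varepsilon$ and $1-\varepsilon$, respectively.
\end{remark}

\end{document}
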